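\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\PV}{\widetilde\Pi_V}
\renewcommand{\Re}{\operatorname{Re}}

\title{Asymptotic Bergman projections with smooth weights:\\ a proof by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We give a short proof of the theorem of Hitrik and Stone on the semiclassical Bergman projection for a smooth strictly plurisubharmonic weight. An explicit family of integrals joins the asymptotic projection to the identity, and a single integration by parts controls its derivative. The proof uses no $L^2$ estimates for $\ol\partial$, no Fourier inversion formula, no Morse lemma, and no Kuranishi trick.

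\section{Introduction}

Let $\Phi$ be a smooth strictly plurisubharmonic function on an open set $\Omega\subset\CC^n$, and let $0<h\le 1$. For $V\subset\Omega$ open, put
\[
L^2_\Phi(V)=L^2(V,e^{-2\Phi/h}L(dx)),\qquad H_\Phi(V)={\rm Hol}(V)\cap L^2_\Phi(V),
\]
where $L(dx)$ is the Lebesgue measure. These spaces are the local models for sections of high powers of a positive line bundle. In that setting, Catlin~\cite{Ca} and Zelditch~\cite{Ze} deduced a complete asymptotic expansion of the Bergman kernel from the parametrix of Boutet de Monvel and Sj\"ostrand~\cite{BoSj}. Other constructions, and expansions off the diagonal, can be found in~\cite{MeSj02,Ch,DLM,BBS}. As shown by Berman, Berndtsson, and Sj\"ostrand~\cite{BBS}, the essential step is local: one has to find a kernel of the expected form which reproduces holomorphic functions up to a small error.

\medskip\noindent
Three treatments of this local problem are close to ours. In~\cite{BBS}, one proves a Fourier inversion formula in the complex domain, characterizes the amplitudes which contribute negligibly to it, and changes the phase by the Kuranishi trick. This is done for analytic weights, and each step is then adapted to smooth ones. Hezari, Kelleher, Seto, and Xu~\cite{HKSX} perturb the Bargmann--Fock kernel by means of combinatorial identities, and obtain an expansion at distance $\cO(h^{1/2})$ from the diagonal. Deleporte, Hitrik, and Sj\"ostrand~\cite{DHS} determine the amplitude from an explicit equation $Aa=1$. Their method, devised for analytic weights, was extended to smooth weights by Hitrik and Stone~\cite{HS} and to Gevrey weights by Xiong and Xu~\cite{XX}. To derive the reproducing property from $Aa=1$, the proof in~\cite{HS} decomposes a test function into localized states, deforms a contour for each state in Morse coordinates, and then solves $\ol\partial$--equations with auxiliary weights. The aim of this note is to prove the main theorem of~\cite{HS} without any of these steps.

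\medskip\noindent
We call a smooth function $G(x,\wt y)$ on an open subset of $\CC^{2n}$ \emph{almost holomorphic} if $\ol\partial G$ vanishes to infinite order on the anti-diagonal $\wt y=\ol x$. Given $x_0\in\Omega$, let $\Psi$ be any almost holomorphic function near $(x_0,\ol{x_0})$ with $\Psi(x,\ol x)=\Phi(x)$. As in~\cite{DHS,HS}, set
\begin{equation}\label{phi}
\varphi(y,\wt x;x,\wt y)=\Psi(x,\wt y)-\Psi(x,\wt x)-\Psi(y,\wt y)+\Psi(y,\wt x)
\end{equation}
and, for a small $r>0$,
\begin{equation}\label{A}
(Aa)(y,\wt x;h)=\frac1{h^n}\int_{|z|<2r}e^{\frac2h\varphi(y,\wt x;\,y+z,\wt x-\ol z)}\,a(y+z,\wt x-\ol z;h)\,L(dz).
\end{equation}
This is the Fourier integral operator of~\cite[Section 2]{HS}, realized on the affine contour used there, with $dx\,d\wt y$ normalized so that it pulls back to $L(dz)$. It is elliptic, since its amplitude is $1$ and the mixed Hessian $\varphi''_{(y,\wt x),(x,\wt y)}$ has determinant $\pm(\det\Phi''_{x\ol x}(x_0))^2\neq0$ at the base point.

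\begin{theo}[Hitrik--Stone~\cite{HS}]\label{main}
Let $\Omega\subset\CC^n$ be open, let $\Phi\in C^\infty(\Omega;\RR)$ be strictly plurisubharmonic, and let $x_0$, $\Psi$ be as above. Let $V\Subset\Omega$ be the open ball with center $x_0$ and sufficiently small radius $r$. Then there is an elliptic classical symbol
\[
a(x,\wt y;h)\sim\sum_{j=0}^\infty h^ja_j(x,\wt y)\quad\text{in }C^\infty,
\]
defined near $(x_0,\ol{x_0})$, with all $a_j$ almost holomorphic, such that
\begin{equation}\label{Aa}
(Aa)(y,\ol y;h)=1+\cO(h^\infty),\quad\text{uniformly for }y\in V,
\end{equation}
and such that the operator
\begin{equation}\label{Pi}
\PV u(x)=\frac1{h^n}\int_Ve^{\frac2h\Psi(x,\ol y)}a(x,\ol y;h)\,u(y)\,e^{-\frac2h\Phi(y)}\,L(dy)
\end{equation}
satisfies, for every open $U\Subset V$,
\begin{equation}\label{repr}
\PV-1=\cO(h^\infty):H_\Phi(V)\to L^2_\Phi(U).
\end{equation}
\end{theo}

\noindent
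Taking for $U$ a smaller concentric ball gives~\cite[Theorem 1.1]{HS}.

\medskip\noindent
We take from~\cite{DHS,HS} the observation that the scalar products $(\PV f,g)$ and $((Aa)f,g)$ are, for holomorphic $f$ and $g$, integrals of the same form over two contours. The new point is that the \emph{linear} interpolation between these contours obeys a Gaussian bound throughout, and that it is just a translation in the variable $\ol y$. The derivative along it is therefore computed by one integration by parts, and the computation remains valid when $f$ and $g$ are not holomorphic. Thus we may use ordinary cutoff functions, and there is no $\ol\partial$--equation to solve. Integration by parts against a holomorphic function also underlies~\cite[Proposition 2.2]{BBS}, where it serves to discard negligible amplitudes. Here it compares $\PV$ with the identity directly, so that no reproducing formula is needed as a starting point.

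\medskip\noindent
Section~\ref{s2} contains the Gaussian bound and the construction of $a$. The integration by parts is carried out in Section~\ref{s3}, and in Section~\ref{s4} we apply the resulting estimate twice to obtain (\ref{repr}). Apart from calculus and the Schur test, we use only two standard forms of Borel's lemma.
\begin{itemize}
\item[(B1)] Every $f\in C_0^\infty(\CC^n)$ can be written $f(x)=G(x,\ol x)$, with $G\in C^\infty(\CC^{2n})$ almost holomorphic. See~\cite[Section 1]{MeSj75}.
\item[(B2)] Given $a_0,a_1,\ldots\in C^\infty(\CC^{2n})$ and a ball in $\CC^{2n}$, there is a smooth $a(\cdot\,;h)$ such that, for each $N$, all derivatives of $a-\sum_{j<N}h^ja_j$ are $\cO(h^N)$ on that ball. See~\cite[Theorem 1.2.6]{Ho}.
\end{itemize}

\section{A family of phases and the construction of the amplitude}\label{s2}

We may assume that $x_0=0$. Write $B_\rho=\{x\in\CC^n;\,|x|<\rho\}$, so that $V=B_r$, and let $q_y(z)=\sum\Phi''_{x_j\ol x_k}(y)z_j\ol z_k$ be the Levi form.

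Differentiating $\Psi(x,\ol x)=\Phi(x)$ gives $(\partial_x^\alpha\partial_{\wt y}^\beta\Psi)(x,\ol x)=\partial_x^\alpha\partial_{\ol x}^\beta\Phi(x)$. Hence $\Phi$ determines the Taylor series of $\Psi$ at each point of the anti-diagonal. As $\Phi$ is real, $\ol{\Psi(\ol{\wt y},\ol x)}$ is another almost holomorphic extension of it, and so
\begin{equation}\label{herm}
\Psi(x,\ol y)=\ol{\Psi(y,\ol x)}+\cO(|x-y|^3).
\end{equation}

For $0\le t\le1$ and small $y,z\in\CC^n$, we introduce the points
\begin{equation}\label{path}
x=y+z,\qquad \wt x=\ol y+t\ol z,\qquad \wt y=\ol y+t\ol z-\ol z,
\end{equation}
and the phase
\begin{equation}\label{S}
S(t,y,z)=\Psi(x,\wt y)-\Psi(x,\wt x)-\Psi(y,\wt y)=\varphi(y,\wt x;x,\wt y)-\Psi(y,\wt x).
\end{equation}
The cases $t=0$ and $t=1$ of (\ref{path}) are the two contours of~\cite[Proposition 4.2]{DHS}, and
\begin{equation}\label{ends}
S(0,y,z)=\varphi(y,\ol y;y+z,\ol y-\ol z)-\Phi(y),\qquad
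S(1,y,z)=\Psi(x,\ol y)-\Phi(x)-\Phi(y).
\end{equation}

\begin{prop}\label{pgauss}
There is $c>0$ such that, if $r$ is small enough,
\begin{equation}\label{gauss}
2\Re S(t,y,z)+\Phi(y)+\Phi(y+tz)\le-c|z|^2,\qquad |y|,|z|\le2r,\quad 0\le t\le1.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{phi}), $\varphi$ is a mixed second difference of $\Psi$:
\begin{equation}\label{diff}
\varphi(y,\wt x;y+z,\wt x+w)=\int_0^1\!\!\int_0^1\partial_\sigma\partial_\tau\big(\Psi(y+\sigma z,\wt x+\tau w)\big)\,d\sigma\,d\tau .
\end{equation}
When $y,\wt x,z,w=\cO(r)$, this equals $\sum\Phi''_{x_j\ol x_k}(0)z_jw_k+\cO(r|z||w|)$. At the points (\ref{path}) we get, using also (\ref{herm}),
\begin{align*}
2\Re\varphi(y,\wt x;x,\wt y)&=-2q_0(z)+\cO(r|z|^2),\\
\Phi(y)+\Phi(y+tz)-2\Re\Psi(y,\wt x)&=\varphi(y,\ol y;y+tz,\ol y+t\ol z)+\cO(|z|^3)\\
&=t^2q_0(z)+\cO(r|z|^2).
\end{align*}
The left hand side of (\ref{gauss}) is the sum, $-(2-t^2)q_0(z)+\cO(r|z|^2)$, and $q_0$ is positive definite.
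\end{proof}

Using (B1), choose an almost holomorphic $a_0\in C^\infty(\CC^{2n})$ such that, near $y=0$,
\begin{equation}\label{a0}
a_0(y,\ol y)=(2/\pi)^n\det\Phi''_{x\ol x}(y).
\end{equation}
We now fix $r$ so small that (\ref{gauss}) holds, that (\ref{a0}) holds on $B_{2r}$, and that $\Psi$ is defined and $a_0\ne0$ near $\ol{B_{4r}}\times\ol{B_{4r}}$. The remaining $a_j$ are obtained from Laplace's method, by the same recursion as in~\cite{HS}.

\begin{prop}\label{pamp}
There is a classical symbol $a\sim\sum h^ja_j$ near $\ol{B_{4r}}\times\ol{B_{4r}}$, with leading term $a_0$ and all $a_j$ almost holomorphic, which satisfies {\rm(\ref{Aa})}.
\end{prop}

\begin{proof}
Let $b\in C^\infty(\CC^{2n})$, and let $\theta\in C_0^\infty(B_{2r})$ equal $1$ near $0$. By (\ref{gauss}) with $t=0$, the exponential in (\ref{A}) is bounded by $e^{-c|z|^2/h}$ when $\wt x=\ol y$, $y\in B_{2r}$. Inserting $\theta(z)$ therefore changes $(Ab)(y,\ol y;h)$ by $\cO(h^\infty)$. With $h=\epsilon^2$ and $z=\epsilon\zeta$, the integral becomes
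\[
J(y,\epsilon)=\int e^{2\epsilon^{-2}\varphi(y,\ol y;\,y+\epsilon\zeta,\ol y-\epsilon\ol\zeta)}\,b(y+\epsilon\zeta,\ol y-\epsilon\ol\zeta)\,\theta(\epsilon\zeta)\,L(d\zeta).
\]
By (\ref{diff}), the exponent is a quadratic form in $(\zeta,\ol\zeta)$ whose coefficients are smooth functions of $(y,\epsilon\zeta)$, and it equals $-2q_y(\zeta)$ at $\epsilon=0$. So the integrand is smooth in $(y,\epsilon)\in B_{2r}\times\RR$, and each of its derivatives is bounded by a polynomial in $|\zeta|$ times $e^{-c|\zeta|^2}$. Hence $J$ is smooth. It is even in $\epsilon$, as we see by replacing $\zeta$ by $-\zeta$. Taylor's formula at $\epsilon=0$ gives, uniformly on $V$,
\[
(Ab)(y,\ol y;h)\sim\sum_{k\ge0}h^k(A_kb)(y),\qquad A_kb\in C^\infty(B_{2r}),
\]
where $(A_0b)(y)=b(y,\ol y)\int e^{-2q_y(\zeta)}L(d\zeta)=b(y,\ol y)/a_0(y,\ol y)$.

By (B1), we can choose successively almost holomorphic $a_1,a_2,\ldots\in C^\infty(\CC^{2n})$ with
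\[
a_\ell(y,\ol y)=-a_0(y,\ol y)\sum_{j<\ell}(A_{\ell-j}a_j)(y),\qquad y\in V.
\]
Then $A(\sum_{j<N}h^ja_j)(y,\ol y;h)=1+\cO(h^N)$ on $V$. Let $a$ be given by (B2). The remainder $a-\sum_{j<N}h^ja_j$ contributes $\cO(h^N)$ to $(Aa)(y,\ol y;h)$, by the Gaussian bound, and (\ref{Aa}) follows.
\end{proof}

Since $\Psi$ and the $a_j$ are almost holomorphic, we have on $B_{4r}\times B_{4r}$, for every $N$,
\begin{equation}\label{flat}
|\ol\partial\Psi(x,\wt y)|+|\ol\partial a(x,\wt y;h)|\le C_N\big(|\wt y-\ol x|^N+h^N\big).
\end{equation}

\section{A weak reproducing estimate for smooth functions}\label{s3}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2_\Phi(V)$, and $\|\cdot\|_U$ for the norm of $L^2_\Phi(U)$. Constants may depend on the open sets and cutoffs, but never on $h$ or on the functions being estimated.

Let $K(x,y)=h^{-n}e^{2\Psi(x,\ol y)/h}a(x,\ol y;h)$ be the kernel in (\ref{Pi}). From (\ref{gauss}) with $t=1$, (\ref{flat}), and the bound $|z|^Ne^{-c|z|^2/h}=\cO(h^{N/2})$, we get for $x,y\in V$,
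\begin{equation}\label{K}
|K|\le Ch^{-n}e^{(\Phi(x)+\Phi(y)-c|x-y|^2)/h},\qquad
|\partial_{\ol x}K|+|\partial_yK|\le\cO(h^\infty)\,e^{(\Phi(x)+\Phi(y))/h}.
\end{equation}
The Schur test then gives, whenever $\chi\in C_0^\infty(V)$ equals $1$ near $\ol U$,
\begin{equation}\label{schur}
\|\PV f\|\le C\|f\|,\qquad
\|\ol\partial\,\PV f\|+\|\PV f-\PV(\chi f)\|_U\le\cO(h^\infty)\|f\|.
\end{equation}
The next estimate is the main step of the proof.

\begin{theo}\label{key}
Let $U\Subset W\Subset V$ be open. For all $f\in C^\infty(V)\cap L^2_\Phi(V)$ and $g\in C_0^\infty(U)$,
\begin{equation}\label{weak}
|(f-\PV f,g)|\le Ch^{1/2}\big(\|\ol\partial f\|_W\|g\|+\|f\|_W\|\ol\partial g\|\big)+\cO(h^\infty)\|f\|\,\|g\|.
\end{equation}
\end{theo}

\begin{proof}
Let $\chi\in C_0^\infty(W)$ equal $1$ near $\ol U$, and extend $g$ by zero. With $x$, $\wt y$ as in (\ref{path}), set
\[
I(t)=\int_{|z|<2r}\int_WF(t,y,z)\,f(y)\,\ol{g(y+tz)}\,L(dy)\,L(dz),\qquad
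F=h^{-n}e^{2S/h}a(x,\wt y;h)\chi(y).
\]
By (\ref{ends}),
\[
I(0)=\int_V(Aa)(y,\ol y;h)\,f(y)\ol{g(y)}\,e^{-2\Phi(y)/h}L(dy),\qquad I(1)=(\PV(\chi f),g).
\]
For the second identity, take $x=y+z$ as a variable of integration and note that $|x-y|<2r$ for all $x,y\in V$. By (\ref{Aa}) and (\ref{schur}),
\[
(f-\PV f,g)=I(0)-I(1)+\cO(h^\infty)\|f\|\,\|g\|.
\]
It is therefore enough to bound $|I'(t)|$ by the right hand side of (\ref{weak}), uniformly in $t$.

The integrand of $I(t)$ has compact support in $y$, so its $\ol y$--derivatives integrate to zero. When differentiating under the integral sign, we may thus replace $\partial_t$ by the complex vector field
\[
X=\partial_t-\ol z\cdot\partial_{\ol y}.
\]
This vector field annihilates $y$, $z$, $\ol z$, and $\ol y+t\ol z$, while $X(y+tz)=z$. Hence
\begin{equation}\label{Iprime}
I'(t)=\int_{|z|<2r}\int_W\Big((XF)\,f\,\ol g-F\,(\ol z\cdot\ol\partial f)\,\ol g+F\,f\,\big(z\cdot\ol{\ol\partial g}\big)\Big)\,L(dy)\,L(dz),
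\end{equation}
where $f$, $\ol\partial f$ are evaluated at $y$, and $g$, $\ol\partial g$ at $y+tz$.

We claim that $XF$ is negligible. In $F$, the functions $\Psi$ and $a$ are evaluated at the three points $(x,\wt y)$, $(x,\wt x)$, $(y,\wt y)$. By (\ref{path}), these lie within $2|z|$ of the anti-diagonal, and
\[
Xx=Xy=X\wt x=X\wt y=0.
\]
So when we apply $X$ and use the chain rule, only the antiholomorphic derivatives of $\Psi$ and $a$ appear, with bounded coefficients. By (\ref{flat}), they are $\cO(|z|^N+h^N)$. Moreover, if $X\chi(y)\neq0$ and $y+tz\in U$, then $|z|$ is bounded below by a positive constant, so that $X\chi=\cO(|z|^N)$ as well. Proposition~\ref{pgauss} now gives, for $y+tz\in U$ and every $N$,
\[
|F|\le CE,\qquad |XF|\le C_Nh^{-1}(|z|^N+h^N)E,\qquad
E=h^{-n}e^{-c|z|^2/h}\,e^{-\Phi(y)/h}\,e^{-\Phi(y+tz)/h}.
\]
Insert these bounds in (\ref{Iprime}) and apply the Cauchy--Schwarz inequality in $y$, for fixed $z$. Since $h^{-n}\int|z|^ke^{-c|z|^2/h}L(dz)=\cO(h^{k/2})$, we obtain
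\[
|I'(t)|\le C_Nh^{N/2-1}\|f\|_W\|g\|+Ch^{1/2}\big(\|\ol\partial f\|_W\|g\|+\|f\|_W\|\ol\partial g\|\big).\qedhere
\]
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{s4}

It remains to prove (\ref{repr}). Let $u\in H_\Phi(V)$ with $\|u\|=1$, and put $w=u-\PV u\in C^\infty(V)$. By (\ref{schur}),
\begin{equation}\label{w}
\|w\|=\cO(1),\qquad\|\ol\partial w\|=\cO(h^\infty).
\end{equation}
We show first that $\PV w$ is negligible, and then that $w$ is. This is a local version of the fact that an idempotent of norm less than $1$ vanishes. For constructions based on approximate idempotence, see~\cite{MeSj02,Ch}.

Let $U\Subset W\Subset V$ be arbitrary open sets. Choose an open $U'$ with $U\Subset U'\Subset W$, and $\chi\in C_0^\infty(U';[0,1])$ equal to $1$ near $\ol U$. We apply Theorem~\ref{key} twice, with $U'$ in place of $U$.

\medskip\noindent
First take $f=u$ and $g=g_x:=\chi\,\ol{K(x,\cdot)}$, where $x\in U$. Since $\ol\partial\chi$ vanishes near $\ol U$, (\ref{K}) gives, uniformly in $x$,
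\[
\|g_x\|\le Ch^{-n}e^{\Phi(x)/h},\qquad\|\ol\partial g_x\|\le\cO(h^\infty)e^{\Phi(x)/h}.
\]
As $\ol\partial u=0$, (\ref{weak}) yields $\PV(\chi w)(x)=(w,g_x)=\cO(h^\infty)e^{\Phi(x)/h}$. Removing $\chi$ by (\ref{schur}), we get
\begin{equation}\label{Pw}
\|\PV w\|_U=\cO(h^\infty)\quad\text{for every open }U\Subset V.
\end{equation}

\medskip\noindent
Next take $f=w$ and $g=\chi w$, so that $\|\ol\partial g\|\le C\|w\|_W+\cO(h^\infty)$. From (\ref{weak}), (\ref{w}), and (\ref{Pw}) for the set $W$, we obtain
\begin{equation}\label{gain}
\|w\|_U^2\le(w,\chi w)\le|(w-\PV w,\chi w)|+\|\PV w\|_W\|w\|\le Ch^{1/2}\|w\|_W^2+\cO(h^\infty).
\end{equation}
Given $U\Subset V$ and $N$, choose open sets $U=U_0\Subset U_1\Subset\dots\Subset U_{4N}\Subset V$. Applying (\ref{gain}) to each consecutive pair and using $\|w\|=\cO(1)$, we find $\|w\|_U\le C_Nh^N$, with $C_N$ independent of $u$. This is (\ref{repr}), and Theorem~\ref{main} is proved.\hfill$\Box$

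\medskip\noindent
{\it Remark}. When $\Omega$ is pseudoconvex, it is known that (\ref{repr}) identifies $K$ near $(x_0,x_0)$ with the Bergman kernel of $H_\Phi(\Omega)$, up to $\cO(h^\infty)e^{(\Phi(x)+\Phi(y))/h}$; see~\cite[Section 3]{BBS} and~\cite[Section 5]{HS}. That global step is not part of Theorem~\ref{main}, and it does use H\"ormander's $L^2$ estimates.

\end{document}
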